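\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\smallskip\textbf{Step #1} (\textsl{#2})\textbf{.}}

\begin{document}

\title[Obstacle problem for elastic hypersurfaces]{A nongraphical obstacle problem for elastic surfaces and hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

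\begin{abstract}
We minimize the area-penalized bending energy $\int(H^2+\lambda)$ among the boundaries of bounded sets that contain a given compact obstacle, with no restriction on topology, symmetry or energy.
In $\R^3$ we obtain an embedded minimizer for every obstacle with finitely many components, none of them a point, and we determine its optimal regularity.
In $\R^4$ the energy is supercritical. We show that an embedded minimizer without singular points nevertheless exists whenever the obstacle satisfies an interior ball condition.
All minimizers are strictly mean convex and touch the obstacle.
The proof in $\R^4$ rests on a monotonicity formula for mean convex critical points of $\int H^2$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is an obstacle problem for the (area-penalized) \textit{bending energy}
\[
\E_\lambda[E]:=\int_{\partial E}(H^2+\lambda)\,\mathrm{d}\HH^n ,
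\]
where $E\subset\R^{n+1}$ is a bounded open set, $H$ is the sum of the principal curvatures of $\partial E$, and $\lambda\ge0$.
For $n=1$ the first term is Euler's elastic energy, and for $n=2$ it is four times the Willmore energy.
Obstacle problems for such energies have mostly been investigated for curves: (i) for graphs \cite{DD,Miura}; (ii) for confined closed curves \cite{DMN}; and (iii) for pinned curves that need not be graphs, by M\"uller and Yoshizawa \cite{MY}.
The results for surfaces that we know of assume a symmetry \cite{GO} or a small parameter \cite{Poz}, or they concern the value of the infimum \cite{MR} or varifold solutions \cite{KZ}.

Here we treat the nongraphical problem for closed hypersurfaces of dimension $n\in\{2,3\}$.
We call an open set \textit{regular} if near each boundary point it is, in suitable orthonormal coordinates, the subgraph of a function of class $W^{2,4}\subset C^{1,1/4}$.
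Given a nonempty compact \textit{obstacle} $K\subset\R^{n+1}$, the admissible set is
\[
\A:=\{E\subset\R^{n+1}\mid E\text{ is bounded and regular},\ K\subset\overline E\}.
\]
Mollifying $\partial E$ and pushing it slightly outward shows that the infimum of $\E_\lambda$ over $\A$ equals the infimum over smooth bounded neighborhoods of $K$.
We use two assumptions, of which the second implies the first:
\begin{itemize}
\item[(A1)] $K$ has finitely many components, and none of them is a point.
\item[(A2)] $K$ is a union of closed balls of some fixed radius $\varrho>0$.
\end{itemize}
Cones, polyhedra and knots satisfy (A1). Closures of bounded $C^{1,1}$ domains and closed $\varrho$-neighborhoods of arbitrary compact sets satisfy (A2).

For curves and $\lambda>0$, existence follows from the direct method. For $n\geq2$ the energy does not control tangent planes, and the first question is
\begin{itemize}
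\item[(Q0)] Is the infimum attained by an embedded hypersurface?
\end{itemize}
If $n=2$, a minimizing sequence may develop branch points, self-contact or more and more handles.
In the existence theory that goes back to Simon \cite{Simon}, one usually fixes the genus and obtains embeddedness from a Willmore energy below $8\pi$. Neither piece of information is available for a general obstacle.
If $n=3$, then $\int H^2$ scales like a length. Conical points have finite energy, and a thin tube $S^2\times[0,\ell]$ has energy $16\pi\ell$ whatever its radius.
For such \textit{supercritical} energies one normally works with varifolds, cf.\ \cite{AM}, and the higher-dimensional theory surveyed in \cite{LMR} deals with scale-invariant energies instead.

Our first two results answer (Q0).

\begin{theorem}[Existence of minimizing surfaces]\label{thm:2}
Let $n=2$ and $\lambda>0$, and assume \textup{(A1)}. Then $\E_\lambda$ has a minimizer in $\A$.
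\end{theorem}

Note that for $n=2$ and $\lambda=0$ every large ball is a minimizer, while for $\lambda>0$ a one-point obstacle admits none.

\begin{theorem}[Existence without singularities in the supercritical case]\label{thm:3}
Let $n=3$ and $\lambda\ge0$, and assume \textup{(A2)}. Then $\E_\lambda$ has a minimizer in $\A$.
\end{theorem}

To our knowledge, Theorem~\ref{thm:3} is the first result that produces everywhere regular minimizers of $\int H^2$ in a supercritical dimension without symmetry or smallness assumptions.

We can now turn to the three questions raised for curves in \cite{MY}. They concern (Q1) the \textit{coincidence set} $I:=\partial E\cap K$, (Q2) the regularity, and (Q3) the geometry of a minimizer $E$.

\begin{theorem}[Properties of minimizers]\label{thm:prop}
In the setting of Theorem~\ref{thm:2} or~\ref{thm:3}, every minimizer $E$ has the following properties.
\begin{itemize}
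\item[(i)] Each component of $\partial E$ touches $K$, and the convex hull of its unit normals at the touching points contains the origin.
\item[(ii)] $\partial E$ is smooth away from $I$ and of class $W^{2,q}$ for all $q<\infty$. Under \textup{(A2)} its mean curvature is bounded.
\item[(iii)] $E$ is outward minimizing for area, and $H\ge c$ a.e.\ for some $c>0$.
\item[(iv)] Let $n=2$ and let $K$ lie in a closed ball of radius $R$. If $\partial E$ has $m$ components and total genus $g$, then $m-1+g\le\lambda R^2/4$. In particular, $\partial E$ is a topological sphere if $\lambda R^2<4$.
\end{itemize}
\end{theorem}

By (i), the nontouching regime found in \cite{MY} for small $\lambda$ has no counterpart here.
Under (A1) one cannot take $q=\infty$ in (ii), and positive genus does occur; see Remark~\ref{rem:sharp}.
We do not treat $n\ge4$, pinned boundaries, or uniqueness.

Let us describe the method.
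In the spirit of Sacks--Uhlenbeck \cite{SU} we add $\eps\int H^4$ to the energy and prove curvature bounds independent of $\eps$.
Passing to the least-area enclosure of a set does not increase the energy. This observation of Huisken--Ilmanen \cite{HI} plays the role that the concave envelope has in \cite{DD}, and it leads to $H>0$.
We can therefore divide the Euler--Lagrange equation by $H$, as Lamm, Metzger and Schulze did for Willmore surfaces \cite{LMS,LM}.
For $n=2$ the resulting inequality excludes blow-up.

For $n=3$ it does not, since all round cones and the cylinder $S^2\times\R$ are mean convex critical points of $\int H^2$.
The key ingredient is then a \textit{monotonicity formula} (Lemma~\ref{lem:mono}), a geometric analogue of the formula of Chang--Wang--Yang for biharmonic maps \cite{CWY}.
Together with an $\eps$-regularity theorem, it shows that a blow-up limit looks like a cone along a sequence of large scales.
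Such a cone turns out to be flat or round, and round cones are beaten by spherical caps.

Section~\ref{sec:pre} collects facts about outward minimizing sets.
Section~\ref{sec:fund} treats the regularized problem and proves Theorem~\ref{thm:prop}.
Theorem~\ref{thm:2} is proved in Section~\ref{sec:two}.
For $n=3$ we construct blow-up limits in Section~\ref{sec:blow}, prove $\eps$-regularity for them in Section~\ref{sec:eps}, and rule them out in Section~\ref{sec:liou}.

\section{Preliminaries}\label{sec:pre}

\subsection*{Notation}
We write points as $p=(x,z)\in\R^n\times\R$. Open balls in $\R^{n+1}$ and $\R^n$ are denoted by $B_r(p)$ and $B'_r(x)$, and the $\HH^n$-measure of a set $S$ by $|S|$.
We put $\Sigma=\partial E$ and call $\R^{n+1}\setminus\overline E$ the \textit{exterior}.
Further, $\nu$ is the outer unit normal, $\nu_z$ its last component, $A=\nabla\nu$ and $H=\operatorname{tr}A$.
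The operators $\nabla,\dv,\Delta$ on $\Sigma$ are intrinsic, and $D$ is the Euclidean derivative.
Suprema and infima of functions are essential ones.
With $\LL:=\Delta+|A|^2$ one has
\begin{equation}\label{eq:id}
\Delta p=-H\nu,\qquad \LL\nu=\nabla H,\qquad \LL(p\cdot\nu)=H+p\cdot\nabla H .
\end{equation}
For $\eps\ge0$ we set
\begin{equation}\label{eq:f}
f:=H^2+\eps H^4,\qquad \omega:=H+2\eps H^3,\qquad \E_{\lambda,\eps}[E]:=\int_{\Sigma}(f+\lambda).
\end{equation}
If $E$ minimizes $\E_{\lambda,\eps}$ for $K$, then $E/r$ minimizes $\E_{\lambda r^2,\eps/r^2}$ for $K/r$.

\subsection{Known results}
Besides linear elliptic theory \cite{GT,Tru,GW} and basic measure theory \cite{EG}, we use the following facts for $n\le3$. Here $P$ denotes the perimeter.
\begin{itemize}
\item[(F1)] If $P(F;B_r)\le P(G;B_r)+Cr^{n+1/2}$ for all small balls $B_r$ and all $G$ with $G\triangle F\Subset B_r$, then $F$ has a $C^1$ boundary with H\"older continuous normal \cite{Tam}.
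\item[(F2)] A connected, properly embedded, stable minimal hypersurface with $|\Sigma\cap B_r|\le Cr^n$ is a hyperplane \cite{SSY}. In $\R^4$, a stable minimal cone with smooth connected link is a hyperplane, and area-minimizing integral $3$-currents are smooth away from their boundary \cite{Alm}.
\item[(F3)] On a hypersurface of $\R^4$, compactly supported Lipschitz functions satisfy $\|h\|_{L^{3/2}}\le C\int(|\nabla h|+|Hh|)$ \cite{MS}.
\item[(F4)] If smooth boundaries $\partial E_j$ have locally bounded area and locally bounded $\int|H|$, then a subsequence converges to an integral varifold \cite{All}. Up to a null set, its multiplicity is odd exactly on the reduced boundary of the $L^1_{loc}$-limit of $E_j$ \cite{W09}.
\end{itemize}

\subsection{Outward minimizing sets}
A regular set $E$ is \textit{outward minimizing} if $P(E;B)\le P(F;B)$ whenever $B$ is a ball, $F\supset E$ and $F\setminus E\Subset B$.
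In this case $H\ge0$, the exterior has no bounded component, and
\begin{equation}\label{eq:out}
|\Sigma\cap G|\le|\partial G\setminus E|\quad\text{for all bounded Lipschitz open sets }G.
\end{equation}
In particular $|\Sigma\cap B_r(p)|\le Cr^n$.

An open set $F$ is \textit{piecewise regular} if near each boundary point it is a finite union of regular sets. Then $|H|$ is defined a.e.\ on $\partial F$, and so $\E_{\lambda,\eps}[F]$ makes sense.
The next lemma, proved in Appendix~\ref{app}, allows us to use such sets as competitors.

\begin{lemma}[Hulls]\label{lem:hull}
Every bounded piecewise regular set $F$ lies in a bounded, regular, outward minimizing set $\hat F$ such that $H=0$ on $\partial\hat F\setminus\partial F$ and $\E_{\lambda,\eps}[\hat F]\le\E_{\lambda,\eps}[F]$.
\end{lemma}

We also need a compactness result. The use of one-sided minimization to bound the multiplicity follows White \cite{W00}.

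\begin{lemma}[Compactness]\label{lem:cpt}
Let $E_j$ be bounded, regular and outward minimizing, and suppose that
\begin{equation}\label{eq:L4}
\sup_{j}\,\sup_p\int_{\Sigma_j\cap B_1(p)}H^4<\infty .
\end{equation}
Then every point of $\Sigma_j$ has a neighborhood in $\Sigma_j$ that is a graph over a tangent ball of uniform radius, with uniformly bounded $W^{2,4}$-norm.
A subsequence of $\Sigma_j$ converges, locally in $C^1$ and weakly in $W^{2,4}$, to a properly embedded hypersurface.
Every component of the limit with $H\equiv0$ is a hyperplane.
The multiplicity is one, except that a hyperplane may be the limit of two sheets which enclose a thin layer of $E_j$.
\end{lemma}

\begin{proof}
Let $r_j(p)$ be the largest radius for which a neighborhood of $p$ in $\Sigma_j$ is a graph with $|Du|\le1$ over the tangent ball. Put $r_j:=\inf_p r_j(p)>0$.

Assume first that $\inf_j r_j>0$.
The De Giorgi--Nash and Calder\'on--Zygmund estimates bound these graphs in $C^{1,\alpha}$ and $W^{2,4}$ on smaller balls, and \eqref{eq:out} bounds the local number of sheets. So the sheets converge along a subsequence.
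Limit sheets cannot cross, hence they are tangent where they meet.
If two of them meet, the layer between the approximating sheets cannot be exterior: filling it over a small ball $B'_r$ would remove area $2|B'_r|$ and add area $o(r^n)$.
Since layers of $E_j$ and of the exterior alternate, at most two sheets meet, and they enclose a layer of $E_j$.
The upper one is then a supersolution and the lower one a subsolution of the minimal surface equation. By the strong maximum principle they coincide and are minimal.

On a minimal component we may push one approximating sheet outward. The second variation of area is therefore nonnegative for all $\phi\ge0$, and hence for all $\phi$. By (F2) the component is a hyperplane.

It remains to exclude $r_j\to0$. Rescale by $r_j$ at points $p_j$ with $r_j(p_j)\le2r_j$. The previous case applies, and now $H\to0$ in $L^4_{loc}$. The limit thus consists of hyperplanes, which contradicts $r_j(p_j)\le2r_j$.
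\end{proof}

\subsection{Small area and bending energy}
The following lemma is a form of an argument of Topping \cite{Top}. Its proof is also in Appendix~\ref{app}.

\begin{lemma}\label{lem:top}
There is $c_0>0$ such that the following holds for every smooth hypersurface $\Sigma\ni p$ that is properly embedded in $B_r(p)\subset\R^4$.
\begin{itemize}
\item[(i)] If $|\Sigma|<c_0r^3$, then $\int_{\Sigma\cap B_s(p)}H^2\ge c_0s$ for some $s\in(0,r]$.
\item[(ii)] If $|\Sigma|<c_0(r/2)^3$ and $\Sigma$ has no compact component, then $\int_\Sigma H^2\ge c_0r/20$.
\end{itemize}
\end{lemma}

\section{Fundamental properties of minimizers}\label{sec:fund}

From now on the hypotheses of Theorem~\ref{thm:2} or of Theorem~\ref{thm:3} are in force.

\subsection{Variational inequality and regularity}
Under (A2) we write $\omega_\varrho$ for the value of $\omega$ at $H=n/\varrho$.
The potential-theoretic part of the next proof is modeled on the biharmonic obstacle problem \cite{CF}.

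\begin{proposition}\label{prop:EL}
Let $\eps\ge0$ and let $E$ minimize $\E_{\lambda,\eps}$ in $\A$.
Then $E$ is outward minimizing, $\inf H>0$, and $\Sigma$ is smooth away from $I$ and of class $W^{2,q}$ for all $q<\infty$.
There is a measure $\mu\ge0$ supported in $I$ such that
\begin{equation}\label{eq:EL}
\LL\omega=\tfrac12H(f+\lambda)-\mu ,
\end{equation}
and all Lipschitz functions $\phi$ satisfy
\begin{equation}\label{eq:stab}
\int_\Sigma|A|^2\phi^2\le\int_\Sigma|\nabla\phi|^2+\frac12\int_\Sigma(H^2+\lambda)\phi^2 .
\end{equation}
Suppose that a piece of $\Sigma$ is the graph of $u$ over $B'_{2r}$, and let $\Sigma'$ be the part over $B'_r$. Then, with $C$ depending only on $r$ and on upper bounds for $\|u\|_{W^{2,4}}$ and $\lambda$,
\begin{align}
\|\omega\|_{L^4(\Sigma')}&\le C\inf_{\Sigma'}\omega&&\text{if }n=2,\label{eq:H2}\\
\sup_{\Sigma'}\omega&\le C\big(\inf_{\Sigma'}\omega+\omega_\varrho\big)&&\text{under \textup{(A2)}}.\label{eq:H3}
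\end{align}
Under \textup{(A2)} one also has $\inf_{\Sigma'}\omega\le\omega_\varrho$ whenever $\Sigma'$ meets $I$.
\end{proposition}

\begin{proof}
It suffices to treat outward minimizing $E$.
Indeed, $\hat E$ is again a minimizer. Once $H>0$ is known on $\partial\hat E$, Lemma~\ref{lem:hull} gives $\partial\hat E\subset\partial E$. Any further component of $\partial E$ would carry positive energy, so $E=\hat E$.

\step{1}{A representation formula}
Write $E$ locally as $\{z<u(x)\}$ over a ball $B'$, and put
\[
W=\sqrt{1+|Du|^2},\quad a=\frac1W\Big(\mathrm{Id}-\frac{Du\otimes Du}{W^2}\Big),\quad v=W\omega\ge0,\quad X=\frac{(f+\lambda)Du}{2W}.
\]
Upward variations are admissible, and so are all variations away from $I$. Hence there is a measure $\mu_0\ge0$, supported in (the projection of) $I$, with
\begin{equation}\label{eq:weak}
\int\big(-v\dv(aD\varphi)+X\cdot D\varphi\big)\,\mathrm dx=\int\varphi\,\mathrm d\mu_0
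\end{equation}
for all compactly supported $\varphi\in W^{2,4}(B')$.
Set $q_0=4/3$ if $\eps>0$ and $q_0=4$ if $\eps=0$. Then $v\in L^{q_0}$ and $|X|\le C(1+v^{1+q_0/4})$.

Since $a\in W^{1,4}$, the Dirichlet problem for $-\dv(aD\,\cdot)$ with smooth right-hand side is solvable in $W^{2,4}$. In the interior, its Green function $\Gamma$ is comparable to that of the Laplacian and satisfies $|D_y\Gamma(x,y)|\le C|x-y|^{1-n}$.
We insert such solutions, multiplied by a cutoff function $\chi$, into \eqref{eq:weak}. On any ball compactly contained in the interior of $\{\chi=1\}$ this yields
\begin{equation}\label{eq:rep}
v=U+v_0,\qquad U=\int\Gamma(\cdot,y)\chi\,\mathrm d\mu_0(y),\qquad |v_0(x)|\le C+C\int\frac{\chi|X|(y)}{|x-y|^{n-1}}\,\mathrm dy .
\end{equation}

\step{2}{Control of $U$}
If $n=2$, then $U\in L^q$ for all $q<\infty$.

Assume (A2) and let $x_0\in I$. A sphere of radius $\varrho$, locally the graph of some $\psi\le u$, touches $\Sigma$ above $x_0$.
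The function $u-\psi\ge0$ vanishes at $x_0$ and solves a linear equation $-\dv(\tilde aD(u-\psi))=H-n/\varrho$.
With the Green function $\tilde\Gamma$ of this equation on $B'_{2d}(x_0)$ we obtain $\int\tilde\Gamma(x_0,\cdot)(H-n/\varrho)\le0$. Since $H\ge0$, it follows for all small $d$ that
\begin{equation}\label{eq:contact}
\inf_{B'_{2d}(x_0)}H\le n/\varrho\qquad\text{and}\qquad\int_{B'_d(x_0)}H\le Cd^n .
\end{equation}
Thus $v\le C$ a.e.\ on $I$, and $v\le C$ on at least half of $B'_d(x_0)$.

Now let $x\notin I$ be close to $I$, let $x_0\in I$ be a nearest point, and put $d=|x-x_0|$.
For $y\in B'_d(x_0)$ and $y'\in I$ we have $|y-y'|\le3|x-y'|$. Hence $U(x)\le CU(y)\le C(v(y)+|v_0(y)|)$.
We average over those $y$ with $v(y)\le C$. As $U$ is bounded away from $I$, we conclude that locally $v\le C(1+\mathcal Mv_0)$ a.e., where $\mathcal M$ is the maximal function.

\step{3}{Bootstrap}
Let $v\in L^q_{loc}$ with $q\ge q_0$. By \eqref{eq:rep}, $v_0\in L^{q'}_{loc}$ for every finite $q'$ with $\frac1{q'}>\frac1q+\frac14-\frac1n$. By Step~2 the same is true for $v$.
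After finitely many repetitions, $v$ and $X$ lie in $L^q_{loc}$ for all $q<\infty$.
It follows that $u\in W^{2,q}_{loc}$ and $v_0\in W^{1,q}_{loc}$ for all $q<\infty$, and that $v\in W^{1,s}_{loc}$ for some $s>1$. Under (A2), $v$ is bounded. Away from $I$, Schauder theory gives smoothness.

In intrinsic terms \eqref{eq:weak} now reads
\begin{equation}\label{eq:cons}
\dv\big(\nu_z\nabla\omega-\omega\nabla\nu_z+\tfrac12(f+\lambda)\nabla z\big)=-\mu_0 .
\end{equation}
This is the conservation law that comes from translation invariance, cf.\ \cite{Riv}.
By \eqref{eq:id} its left-hand side equals $\nu_z(\LL\omega-\frac12H(f+\lambda))$, which proves \eqref{eq:EL}.

\step{4}{Positivity}
Since $H(f+\lambda)\le(H^2+\lambda)\omega$, we have $-\Delta\omega\ge V\omega$ with $V=|A|^2-\frac12(H^2+\lambda)$.
As usual for equations with measure data, the truncations $\omega_k=\min\{\omega,k\}$ lie in $W^{1,2}$, and Kato's inequality gives
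\[
-\Delta\omega_k\ge V\omega1_{\{\omega<k\}}\ge-\tfrac12(H^2+\lambda)\omega_k .
\]
The potential $H^2$ lies in $L^2$, and $2>n/2$. Thus the weak Harnack inequality gives, after $k\to\infty$,
\begin{equation}\label{eq:wH}
\|\omega\|_{L^q}\le C\inf\omega\qquad\text{on the graph over }B'_{3r/2},
\end{equation}
with $q=4$ if $n=2$ and $q=2$ if $n=3$. This proves \eqref{eq:H2}.
No closed hypersurface is minimal, so \eqref{eq:wH} also implies $\inf\omega>0$.
Testing the inequality for $\omega_k$ with $\phi^2/\omega_k$ and letting $k\to\infty$ gives $\int V\phi^2\le\int|\nabla\phi|^2$, which is \eqref{eq:stab}.

Finally assume (A2). The potential $U$ is bounded, so $\mu$ has finite energy and $\omega\in W^{1,2}$. The representative of $\omega$ given by \eqref{eq:rep} is quasicontinuous and lower semicontinuous. By \eqref{eq:contact} it satisfies $\omega\le\omega_\varrho$ on $I$.
We test \eqref{eq:EL} with $\phi\min\{(\omega-\omega_\varrho)_+/\eta,1\}$, where $\phi\ge0$. This function vanishes on $I$, and $\eta\to0$ gives $\LL\max\{\omega,\omega_\varrho\}\ge0$.
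The local maximum principle and \eqref{eq:wH} now yield \eqref{eq:H3}. The last assertion is contained in \eqref{eq:contact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
Assertions (ii) and (iii) are contained in Proposition~\ref{prop:EL} with $\eps=0$.

By \eqref{eq:EL}, the first variation of $\E_\lambda$ with normal speed $\phi$ is $2\int\phi\,\mathrm d\mu$. Translating and dilating one component $\Sigma_0$ of $\Sigma$ gives
\[
\int_{\Sigma_0}\nu\,\mathrm d\mu=0,\qquad 2\int_{\Sigma_0}p\cdot\nu\,\mathrm d\mu=(n-2)\int_{\Sigma_0}H^2+n\lambda|\Sigma_0|>0 .
\]
This proves (i).

For $n=2$, the Gauss--Bonnet theorem gives $\int|A|^2=\int H^2-8\pi(m-g)$, and Willmore's inequality gives $\int H^2\ge16\pi m$.
So \eqref{eq:stab} with $\phi=1$ implies $\lambda|\Sigma|\ge16\pi g$.
Comparison with a ball yields $16\pi(m+g)\le\E_\lambda[E]\le16\pi+4\pi\lambda R^2$, which is (iv).
\end{proof}

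\subsection{Existence for the regularized energy}

\begin{lemma}\label{lem:exist}
For each $\eps>0$ the energy $\E_{\lambda,\eps}$ has a minimizer in $\A$.
If minimizers $E_j$ for a sequence $\eps_j\to0$ satisfy \eqref{eq:L4}, then $\E_\lambda$ has a minimizer in $\A$.
\end{lemma}

\begin{proof}
Take a minimizing sequence. Delete all components whose closure misses $K$, and then pass to the hulls. Each component of the resulting sets $E_j$ still meets $K$ in its closure, and \eqref{eq:L4} holds.
The areas are bounded. This is clear if $\lambda>0$, and for $n=3$ it follows from $|\Sigma_j|^{1/3}\le C\int H^2$, a consequence of (F3).
By the uniform graph property in Lemma~\ref{lem:cpt}, the components have bounded diameter, so all $E_j$ lie in one ball.
The limit in Lemma~\ref{lem:cpt} therefore contains no hyperplane and bounds a set $E\in\A$. By weak lower semicontinuity, $E$ is a minimizer.

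The same compactness argument applies in the second assertion. The limit satisfies $\E_\lambda[E]\le\liminf\E_{\lambda,\eps_j}[E_j]\le\E_\lambda[F]$ for every $F\in\A$.
\end{proof}

\section{Analysis of the case $n=2$}\label{sec:two}

In view of Lemma~\ref{lem:exist}, Theorem~\ref{thm:2} follows from the next estimate.

\begin{proposition}\label{prop:two}
Let $n=2$ and assume \textup{(A1)}. If $E_j$ minimizes $\E_{\lambda_j,\eps_j}$, where $\eps_j\ge0$ and the $\lambda_j>0$ are bounded, then \eqref{eq:L4} holds.
\end{proposition}

\begin{proof}
Let $r_j$ be the largest radius with $\sup_p r_j^2\int_{\Sigma_j\cap B_{r_j}(p)}H^4\le1$. If \eqref{eq:L4} fails, then $r_j\to0$ along a subsequence.
We rescale by $r_j$ and translate so that $\int_{\Sigma_j\cap B_2}H^4\ge1/4$. Lemma~\ref{lem:cpt} applies to the rescaled sets.

Since $\omega/H$ is nondecreasing in $H$, \eqref{eq:H2} implies $\|H\|_{L^4(\Sigma')}\le C\inf_{\Sigma'}H$ on each graph patch $\Sigma'$.
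Boundedly many patches cover $\Sigma_j\cap B_2$, so $H\ge c>0$ on one of them. Hence the limit has a component $\Sigma_0$ that is not a plane.

The trace-free part $A^\circ$ of $A$ satisfies $|A^\circ|^2=|A|^2-\frac12H^2$. So \eqref{eq:stab} becomes
\[
\int_{\Sigma_j}|A^\circ|^2\phi^2\le\int_{\Sigma_j}|\nabla\phi|^2+\frac{\lambda_jr_j^2}2\int_{\Sigma_j}\phi^2 .
\]
Let $\phi$ be the logarithmic cutoff between $B_R$ and $B_{R^2}$. By \eqref{eq:out} the right-hand side is at most $C/\log R+o(1)$.
Therefore $\Sigma_0$ is umbilic, and so it is a round sphere.

In the original scale this means that $E_j$ has a component of diameter $O(r_j)$. By (A1), its closure misses $K$ for large $j$. Deleting it lowers the energy, a contradiction.
\end{proof}

\begin{remark}[Optimality]\label{rem:sharp}
(i) Let $K$ be a diameter of the unit ball and let $\lambda\to0$. Minimizers are connected. They satisfy $|\Sigma|\le4\pi$ by comparison with $B_1$, and $\int|A^\circ|^2\le2\pi\lambda$ by \eqref{eq:stab}. By Proposition~\ref{prop:two} they converge in $C^1$ to the unit sphere.
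For small $\lambda$ the set $I$ thus has at most two points, and the nonzero measure $\mu$ has an atom. By \eqref{eq:rep}, $H$ is unbounded there, so $\Sigma$ is not of class $W^{2,\infty}$.

(ii) Let $K$ be a unit circle. Comparison with a thin torus gives $|\Sigma|<\pi$ for large $\lambda$. If $\Sigma$ were a sphere, $K$ would be contractible in $\overline E$, and the projection of $\Sigma$ would cover the unit disk. Hence $g\ge1$.
\end{remark}

\section{Blow-up limits for $n=3$}\label{sec:blow}

For the rest of the article let $n=3$.

\begin{definition}\label{def:entire}
An open set $E\subset\R^4$ with smooth nonempty boundary $\Sigma$ is an \textit{entire minimizer} if the following holds, with $f$ and $\omega$ as in \eqref{eq:f} for some fixed $\eps\ge0$:
\begin{itemize}
\item[(M1)] $0<H\le1$, $|A|$ is bounded, and $\LL\omega=\frac12Hf$;
\item[(M2)] $E$ is outward minimizing;
\item[(M3)] there is a closed set $N\subset E$, which is a (possibly empty) union of closed half-spaces, such that $\int_{\Sigma\cap B}f\le\int_{\partial F\cap B}f$ for every ball $B$ and every piecewise regular $F\supset N$ with $F\triangle E\Subset B$.
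\end{itemize}
\end{definition}

\begin{proposition}\label{prop:blow}
Let $E_j$ minimize $\E_{\lambda,\eps_j}$. If $\sup_{\Sigma_j}H\to\infty$, then an entire minimizer exists.
\end{proposition}

\begin{proof}
Rescale by $r_j=1/\sup H$, and translate so that $\sup H=1$ on every neighborhood of $0\in\Sigma_j$. We keep the names $E_j,K_j,\eps_j$ for the rescaled objects. Lemma~\ref{lem:cpt} provides a limit hypersurface $\Sigma_\infty$.

\step{1}{Structure of the limit}
The interior radius $\varrho/r_j$ of $K_j$ tends to infinity. By \eqref{eq:H3} and the last assertion of Proposition~\ref{prop:EL}, each graph patch therefore satisfies one of two alternatives along a subsequence: either $\sup H\to0$, or $\inf H\ge c>0$ and the patch misses $K_j$.
Overlapping patches satisfy the same alternative, and the second one holds at the origin.

Comparison with $E_j\cup B_R$ gives $\eps_j\int_{\Sigma_j\cap B_R}H^4\le C(R+\eps_j/R+\lambda r_j^2R^3)$. Choosing $R$ large, we see that $\eps_j$ is bounded, say $\eps_j\to\eps$.
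Thus each component of $\Sigma_\infty$ is either a hyperplane or, by elliptic regularity, a smooth multiplicity-one limit that satisfies (M1) with a uniform bound on $|A|$.

Let $E^0$ be the component of $\R^4\setminus\Sigma_\infty$ on the inner side of the origin.
Let $E$ be the union of $E^0$ with the closed half-spaces that lie beyond the hyperplanes in $\partial E^0$.
Let $N$ be the union of these half-spaces with $K_\infty\cap\overline{E^0}$, where $K_\infty$ is the local Hausdorff limit of $K_j$.
By (A2), $N$ is a union of closed half-spaces. None of them can touch $\Sigma=\partial E$, because $H>0$ there. So $N\subset E$.

\step{2}{Minimality}
Let $F$ and $B$ be as in (M3). Choose diffeomorphisms $\Phi_j$, converging smoothly to the identity, that map $\Sigma$ into $\Sigma_j$ in a neighborhood of $\overline B$.
Put $F_j=E_j$ outside $B$, and
\[
F_j=(E_j\setminus\Phi_jE)\cup\big(\Phi_jF\setminus(\Phi_jE\setminus E_j)\big)\qquad\text{in }B .
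\]
In $\overline B$ the sets $\Phi_jE\setminus E_j$ and $K_j\cap\overline{\Phi_jE}$ accumulate only on $N\subset F$. For large $j$ the set $F_j$ is therefore piecewise regular, and its closure contains $K_j$.
Its boundary lies in the set obtained from $\Sigma_j$ by exchanging $\Phi_j\Sigma\cap B$ for $\Phi_j\partial F\cap B$.
Lemma~\ref{lem:hull} and the minimality of $E_j$ give (M3) in the limit.
If $F\supset E$ has locally finite perimeter, then $F_j\supset E_j$, and the same construction gives (M2).
\end{proof}

Our goal is to show that entire minimizers do not exist. Until the end of Section~\ref{sec:liou} we fix one, with $0\in\Sigma$, and allow constants to depend on it.
Put $\sigma:=|A|^2+|\nabla\log\omega|^2$.

\begin{lemma}\label{lem:basic}
$\Sigma$ has no compact component. All compactly supported Lipschitz functions $\phi$ satisfy
\begin{equation}\label{eq:stab2}
\int|A|^2\phi^2+\int|\phi\nabla\log\omega-\nabla\phi|^2\le\int|\nabla\phi|^2+\frac12\int H^2\phi^2 .
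\end{equation}
Moreover,
\begin{align}
\int_{\Sigma\cap B_r(p)}\sigma&\le Cr&&\text{for }p\in\R^4,\ r\ge1,\label{eq:morrey}\\
cr^3\le|\Sigma\cap B_r(p)|&\le Cr^3&&\text{for }p\in\Sigma,\ r>0.\label{eq:ahl}
\end{align}
\end{lemma}

\begin{proof}
Since $H>0$, a compact component has $E$ on its bounded side. Deleting the region that it encloses contradicts (M3).

By (M1) we have $-\Delta\log\omega\ge\sigma-\frac12H^2$. Testing with $\phi^2$ gives \eqref{eq:stab2}.
The competitor $E\cup B_r(p)$ shows that $\int_{\Sigma\cap B_r(p)}H^2\le Cr$ for $r\ge1$, and \eqref{eq:morrey} follows from \eqref{eq:stab2}.

In \eqref{eq:ahl} only the lower bound for large radii needs proof.
Suppose that $|\Sigma\cap B_{4R}|=o(R^3)$ for a sequence of balls centered on $\Sigma$, with $R\to\infty$.
By Lemma~\ref{lem:top}(ii), $\int_{\Sigma\cap B_R}f\ge cR$. We will remove this part of $\Sigma$ at cost $o(R)$, contradicting (M3).

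By the relative isoperimetric inequality, $B_{4R}\setminus E$ or $B_{4R}\cap E$ has volume $o(R^4)$.
In the first case, choose $t\in(R,2R)$ with $|\partial B_t\setminus E|=o(R^3)$ and take $F=E\cup B_t$.

In the second case $N\cap B_{3R}=\emptyset$.
Lemma~\ref{lem:top}(i) and Vitali's lemma give disjoint balls $B_{s_i}(q_i)$ with $\max s_i=o(R)$ and $\int_{\Sigma\cap B_{s_i}(q_i)}H^2\ge c_0s_i$, such that the balls $B^i:=B_{5s_i}(q_i)$ cover $\Sigma\cap B_{2R}$.
We have $\sum s_i\le CR$ by \eqref{eq:morrey}, and $s_i\ge c$ because $H\le1$.
Let $J_t$ be the set of indices for which $B^i$ meets $\partial B_t$. The mean of $\sum_{J_t}s_i$ over $t\in(R,2R)$ is at most $10R^{-1}\sum s_i^2=o(R)$.
Hence there is $t$ with $\sum_{J_t}s_i=o(R)$ and $|E\cap\partial B_t|=o(R^3)$.
The set $F=(E\setminus\overline{B_t})\cup\bigcup_{J_t}B^i$ is piecewise regular, since the balls cover $\Sigma\cap\partial B_t$. Its new boundary costs at most $C\sum_{J_t}s_i+CR^{-2}|E\cap\partial B_t|=o(R)$.
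\end{proof}

By a \textit{sequence of rescalings} we mean sets $E_j=(E-p_j)/r_j$ for which $\dist(0,\Sigma_j)$ is bounded. They satisfy (M2), (M3) and the equation in (M1), with $\eps/r_j^2$ in place of $\eps$.
We always pass to a subsequence such that $\Sigma_j$ converges in the local Hausdorff sense to a closed set $\Sigma_\infty$, and such that each component of $\R^4\setminus\Sigma_\infty$ is \textit{interior} or \textit{exterior}. This means that its compact subsets eventually lie in $E_j$, or eventually lie outside $\overline{E_j}$.
If $r_j\ge c$, then by elliptic regularity a local bound on $|A|$ implies local bounds on all its derivatives.

\begin{lemma}\label{lem:planes}
Suppose that rescalings satisfy $\int_{\Sigma_j\cap B_L}|A|\to0$ for every $L$.
Then $\Sigma_\infty$ consists of one or two parallel hyperplanes, and the exterior components of its complement are half-spaces.
If $e$ is a unit normal of these hyperplanes, then $\int_{\Sigma_j\cap B_L}(1-(\nu\cdot e)^2)\to0$.
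\end{lemma}

\begin{proof}
By (F4) and \eqref{eq:ahl}, $\Sigma_j$ converges to an integral varifold $V$ with support $\Sigma_\infty$.
Let $\chi$ be a smooth function of the tangent plane. The first variation of $\Sigma_j$ weighted by $\chi$ is locally bounded by $C\int|A|$, so $\chi V$ is stationary.
By dominated convergence, the part of $V$ with a given tangent plane $T$ is stationary, and hence invariant under translations along $T$.
Consequently, for a.e.\ point $p$ with tangent plane $T$ and multiplicity $m$, the varifold $V$ contains $p+T$ with multiplicity $m$.
By \eqref{eq:ahl}, $V$ is a finite sum of hyperplanes with multiplicities $m_i$. By (F4), a face with exterior on both sides has even multiplicity.

Suppose that two of the hyperplanes intersect. Near a generic point of the intersection, $\Sigma_\infty$ is the product of $\R^2$ with at least two lines through $0\in\R^2$.
Let $G$ be the product of a small disk of radius $\rho$ with the polygon whose vertices lie on the resulting rays, at distance $\tau\ll\rho$ from $0$.
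We pass to the limit in \eqref{eq:out} and let $\tau\to0$. This shows that the sum of the multiplicities of all rays is at most $\sum2\sin(\alpha/2)$, where $\alpha<\pi$ runs over the angles of the exterior sectors.
But the former sum is positive and at least twice the number of exterior sectors. This is a contradiction, so the hyperplanes are parallel.

Now apply \eqref{eq:out} to a very wide cylinder whose ends lie in the two outer half-spaces. It shows that $\sum m_i$ is at most the number of outer half-spaces that are exterior.
If there are two hyperplanes, both have multiplicity one, and the slab between them is interior by (F4).
The last assertion follows from varifold convergence.
\end{proof}

\section{An $\eps$-regularity theorem}\label{sec:eps}

Two sheets of $\Sigma$ may be very close to each other, so we measure flatness one sheet at a time.

\begin{definition}
Let $p\in\Sigma$. We call $\Sigma$ \textit{$\delta$-flat in $B_r(p)$} if there are orthonormal coordinates $(x,z)$ centered at $p$ and a union $\Omega$ of components of $B_r(p)\setminus\overline E$ such that
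\[
p\in\partial\Omega\qquad\text{and}\qquad B_r(p)\cap\{z\ge\delta r\}\subset\Omega\subset\{z>-\delta r\}.
\]
\end{definition}

\begin{lemma}[Separation of sheets]\label{lem:sep}
Suppose that rescalings with $0\in\Sigma_j$ satisfy $\int_{\Sigma_j\cap B_L}|A|^2\to0$ for every $L$. Then, along a subsequence, $\Sigma_j$ is $\delta_j$-flat in a fixed ball $B_\rho$, with $\delta_j\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:planes} the claim is clear unless $\Sigma_\infty=\{z=0\}$ and both sides are exterior.
In that case we find $t\in(1,2)$ such that the parts of $B_t$ above and below a thin slab lie in different components of $B_t\setminus\overline{E_j}$.
This suffices: after a reflection the origin is not on the boundary of the lower component, and we let $\Omega$ be the union of all the other components, intersected with $B_1$.

By the weak maximal inequality in the radial variable and Sard's theorem, there are $t=t_j\in(1,2)$ and $\eta_j\to0$ such that $\partial B_t$ is transversal to $\Sigma_j$ and
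\[
\int_{\Sigma_j\cap B_s(y)}|A|^2\le\eta_js\qquad\text{for all }y\in\partial B_t,\ s\le1 .
\]
Hence Lemma~\ref{lem:planes} applies to $(E_j-y_j)/s_j$ for every choice of $y_j\in\partial B_t$ and $s_j>0$ with $2\dist(y_j,\Sigma_j)\le s_j\le5$.

\step{1}{For large $j$, the poles lie in different components of $\partial B_t\setminus\overline{E_j}$}
Suppose that a path $\gamma:[0,1]\to\partial B_t\setminus\overline{E_j}$ joins the north pole to the south pole. Put $d(\tau)=\dist(\gamma(\tau),\Sigma_j)\in(0,2)$.
On the topological square $Q=\{(\tau,s)\mid 2d(\tau)\le s\le5\}$ consider the matrices
\[
\int_{\Sigma_j}\big(s-|p-\gamma(\tau)|\big)_+\,\nu\otimes\nu ,
\]
normalized to have trace one. By Lemma~\ref{lem:planes} they are uniformly close to projections of rank one. They therefore have a continuous unit top eigenvector $e(\tau,s)$ on $Q$.
On the three sides $\tau=0$, $\tau=1$ and $s=5$ it is close to $\pm e_4$ with a constant sign, say to $e_4$.

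On the fourth side $s=2d(\tau)$, let $p$ be any point of $\Sigma_j$ nearest to $\gamma(\tau)$.
The exterior components in Lemma~\ref{lem:planes} are half-spaces. Hence $(\gamma(\tau)-p)/d(\tau)$ is close to $\pm e(\tau,s)$, with a sign that does not depend on $p$.
This sign is locally constant in $\tau$. But it is positive at the north pole and negative at the south pole, a contradiction.

\step{2}{A separating minimal hypersurface}
Let $U$ be the component of $\partial B_t\setminus\overline{E_j}$ that contains the north pole. Enlarge it slightly to a smooth domain $U'\subset\partial B_t$ with $\partial U'\subset E_j$.
Let $M$ be the support of an area-minimizing current with boundary $\partial U'$. It lies in the convex hull of $\partial U'$, hence in a thin slab, and it separates the two poles in $\overline{B_t}$.
It remains to show that $M\subset\overline{E_j}$.

Suppose not. By (F2), $M\setminus\partial U'$ is smooth, and each of its components accumulates at $\partial U'\subset E_j$. After a small generic translation, $M$ therefore crosses $\Sigma_j$ transversally along a nonempty surface.
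For small $\eta$ the set $F=E_j\cup\{\dist(\cdot,M)<\eta\}$ is piecewise regular. Its new boundary is parallel to $M$, so it has $|H|\le C\eta$ and costs $O(\eta^2)$.
On the other hand, $F$ covers a part of $\Sigma_j$ of area at least $c\eta$ on which $H\ge c$. Here $j$ is fixed and the constants may depend on it. For small $\eta$ this contradicts (M3).
\end{proof}

The next lemma follows the scheme of De Giorgi and Allard, with biharmonic functions in place of harmonic ones.

\begin{lemma}[Propagation of flatness]\label{lem:flat}
There are $\theta\in(0,1)$ and $\delta_0>0$ with the following property. If $r\ge1$, $\delta\le\delta_0$ and $\Sigma$ is $\delta$-flat in $B_r(p)$, then $\Sigma$ is $\delta$-flat in $B_{\theta r}(p)$.
\end{lemma}

\begin{proof}
It suffices to consider a sequence of such balls with $\delta\to0$, and to prove the conclusion along a subsequence with a universal $\theta$.
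Rescale the balls to $B_1$. The set $\Sigma':=\partial\Omega\cap B_1$ is a union of components of $\Sigma\cap B_1$, and it lies in $\{|z|\le\delta\}$.
After rescaling we have $H\le r$ and the parameter $\eps/r^2$, so that
\begin{equation}\label{eq:fH}
f\le CH^2,\qquad\omega\le CH,\qquad|\omega-H|\le CH^2 .
\end{equation}
Integrals without $\mathrm dx$ are taken over $\Sigma'$, and $\phi,\varphi$ denote fixed functions of $x$ in $C^\infty_c(B'_{1/2})$.

\step{1}{Energy estimates}
Let $G=\{z<\delta(4-8|x|^2)\}$, which contains $\Sigma'\cap\{|x|\le\frac12\}$.
The set $F=E\cup((\Omega\cup\Sigma')\cap G)$ is piecewise regular, $F\setminus E\Subset B_1$, and the new boundary is $\partial G\cap\Omega$. So (M3) gives $\int_{\Sigma'\cap G}H^2\le C\delta^2$.
By (M2) and the divergence theorem on $\Omega\cap G$,
\[
|\Sigma'\cap G|\le|\partial G\cap\Omega|\le(1+C\delta^2)\int_{\Sigma'\cap G}\nu_z .
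\]
Since $|\nu-e_4|^2=2(1-\nu_z)$, we arrive at
\begin{equation}\label{eq:cacc}
\int_{\Sigma'\cap\{|x|\le1/2\}}\big(H^2+|\nu-e_4|^2\big)\le C\delta^2 .
\end{equation}
By \eqref{eq:id} and \eqref{eq:cacc},
\[
\int|A|^2\nu_z\phi^2=\int\big(H^2\nu_z\phi^2-H\nabla z\cdot\nabla\phi^2+(1-\nu_z)\Delta\phi^2\big)=O(\delta^2).
\]
Applying \eqref{eq:stab2} to the components of $(\nu-e_4)\phi$ gives
\[
2\int|A|^2(1-\nu_z)\phi^2\le\frac32\int|A|^2\phi^2+C\delta^2 .
\]
The last two formulae together yield
\begin{equation}\label{eq:Asmall}
\int|A|^2\phi^2\le C\delta^2 .
\end{equation}

\step{2}{The biharmonic limit}
Define $u:B'_{1/2}\to[-1,1]$ by letting $\delta(1+u(x))$ be the length of $\{z\in(-\delta,\delta)\mid(x,z)\notin\Omega\}$.
The divergence theorem gives $\delta\int u\,\partial_i\varphi\,\mathrm dx=\int\varphi\nu_i$ for $i\le3$.
By \eqref{eq:cacc}, $u$ is bounded in $BV$, so a subsequence converges in $L^2$ to some $u_\infty$ with $|u_\infty|\le1$.

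From $\Delta z=-H\nu_z$ and $\nabla z\cdot\nabla\varphi=-\nu_z\,\nu\cdot D\varphi$ we obtain
\[
\int H\varphi=-\int\nu\cdot D\varphi+O(\delta^2)=-\delta\int u\,\Delta_x\varphi\,\mathrm dx+O(\delta^2).
\]
By (M1) and \eqref{eq:id}, the conservation law \eqref{eq:cons} holds on all of $\Sigma$ with $\lambda=0$ and $\mu_0=0$. It gives
\[
\int\big(\omega\nu_z\Delta\varphi+2\omega\nabla\nu_z\cdot\nabla\varphi-\tfrac12f\,\nabla z\cdot\nabla\varphi\big)=0 .
\]
Here $\Delta\varphi=\Delta_x\varphi-D^2\varphi(\nu,\nu)-H\nu\cdot D\varphi$. So \eqref{eq:fH}--\eqref{eq:Asmall} imply $\int H\Delta_x\varphi=O(\delta^2)$.
Therefore $\int u\,\Delta_x^2\varphi\,\mathrm dx=O(\delta)$, and $u_\infty$ is biharmonic.

\step{3}{Uniform convergence}
Put $h=\pm\phi(x)(z/\delta-u_\infty(x))$ on $\Sigma'$.
Along almost every vertical line, the signs of $\nu_z$ at the points of $\Sigma'$ alternate and add up to one.
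By \eqref{eq:cacc}, it follows that $z=\delta u(x)$ outside a subset of $\Sigma'\cap\{|x|<\frac12\}$ of area $O(\delta^2)$. Thus $\|h\|_{L^2}\to0$. Also $\|\Delta h\|_{L^2}\le C$ by \eqref{eq:cacc}.

We claim that $\sup h\to0$. Suppose instead that $h(q)\ge3\eta$ at some point $q\in\Sigma'$, for a fixed $\eta\in(0,1)$. Write $a(k)=|\{h>k\}|$.
We have $h>2\eta$ on $\Sigma'\cap B_{c\eta\delta}(q)$, and this set has bending energy $O(\delta^2)=o(\eta\delta)$. Lemma~\ref{lem:top}(ii) therefore gives $a(2\eta)\ge c(\eta\delta)^3\ge\delta^4$.
For $\eta\le k<l\le2\eta$ put $\bar h=\min\{(h-k)_+,l-k\}$. Then
\[
\int|\nabla\bar h|^2=-\int\bar h\,\Delta h\le C(l-k)\,a(k)^{1/2}.
\]
We apply (F3) to $\bar h$ and use $\delta\le a(k)^{1/4}$ to obtain
\[
a(l)^{2/3}\le C(l-k)^{-1/2}a(k)^{3/4}+C\delta\,a(k)^{1/2}\le C(l-k)^{-1/2}a(k)^{3/4}.
\]
Since $\frac34>\frac23$ and $a(\eta)\to0$, De Giorgi's iteration yields $a(2\eta)=0$. This contradiction proves the claim.

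It follows that $z=\delta u_\infty(x)+o(\delta)$ uniformly on $\Sigma'\cap B_{1/4}$, and in particular $u_\infty(0)=0$.
Since $|D^2u_\infty|$ has a universal bound on $B'_{1/4}$, there is a universal $\theta$ such that $|z-\delta Du_\infty(0)\cdot x|\le\frac12\delta\theta$ on $\Sigma'\cap B_\theta$.
After a rotation, $\Omega\cap B_\theta$ has the required property.
\end{proof}

\begin{proposition}[$\eps$-regularity]\label{prop:eps}
There is $\eps_0>0$ such that, for all $p\in\Sigma$ and $R>0$,
\[
\int_{\Sigma\cap B_R(p)}|A|^2\le\eps_0R\qquad\Longrightarrow\qquad|A|(p)\le\frac1{\eps_0R}.
\]
\end{proposition}

\begin{proof}
Suppose that the implication fails for constants $\eta_j\to0$ and balls $B_{R_j}(p_j)$.
Let $q_j$ maximize $(R_j/2-|q-p_j|)\,|A|(q)$, and put $\rho_j=1/|A|(q_j)$. Then $c\le\rho_j\le\eta_jR_j$, and $|A|\le2/\rho_j$ in $B_{\rho_j}(q_j)$.

Lemma~\ref{lem:sep} applies to the rescalings at $q_j$ by $\sqrt{\eta_j}R_j$, a scale much larger than $\rho_j$.
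Iterating Lemma~\ref{lem:flat}, we find that $\Sigma$ is $\delta_j$-flat in a ball around $q_j$ with radius between $\rho_j$ and $C\rho_j$, where $\delta_j\to0$.
The sheet of $(\Sigma-q_j)/\rho_j$ through the origin thus converges in $C^2$ to a piece of a hyperplane. But it has $|A|=1$ at the origin.
\end{proof}

Now consider a \textit{blow-down}, that is, a sequence of rescalings with $r_j\to\infty$.
By \eqref{eq:morrey} we may assume that the measures $|A|^2\,\mathrm d\HH^3$ on $\Sigma_j$ converge to a Radon measure $\kappa$. The set
\[
S:=\{p\mid\kappa(B_r(p))\ge\eps_0r/2\ \text{ for all }r>0\}\subset\Sigma_\infty
\]
is closed and has locally finite $\HH^1$-measure.
Away from $S$ the curvatures are locally bounded by Proposition~\ref{prop:eps}.
The local argument in the proof of Lemma~\ref{lem:cpt} then shows that $\Sigma_\infty\setminus S$ is a smooth embedded hypersurface. The convergence to it is smooth, with multiplicity one on its nonminimal components.

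\begin{lemma}[No concentration]\label{lem:conc}
If some blow-up of $\Sigma_\infty$ at a point $p$ is a hyperplane, then $p\notin S$. Moreover, $\HH^1(S)=0$.
\end{lemma}

\begin{proof}
\step{1}{If $\Sigma_\infty=\{z=0\}$, then $\kappa=0$}
By \eqref{eq:out} one side is exterior, say the upper one.
For all but countably many $t$ we have $\HH^1(S\cap\partial B_t)=0$. Given $\eta>0$, cover $S\cap\partial B_t$ by finitely many open balls $B^i$ whose radii add up to less than $\eta$.
Near the compact set $(\Sigma_\infty\cap\partial B_t)\setminus\bigcup B^i$, the highest sheet of $\Sigma_j$ is a graph that tends smoothly to zero, with $E_j$ just below it.
We lower this graph slightly and cut it off. This gives functions $m_j\to0$ in $C^2(\R^3)$ whose graphs over $\partial B'_t$ lie in $E_j\cup\bigcup B^i$.

That union therefore covers the edge of the lens
\[
G_j=\{|z-m_j(x)|<\eta(t^2-|x|^2)\},
\]
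so $E_j\cup G_j\cup\bigcup B^i$ is piecewise regular.
Since $\Sigma_j\cap B_{t/2}\subset G_j$ for large $j$, (M3) gives $\limsup\int_{\Sigma_j\cap B_{t/2}}H^2\le C_t\eta$. Thus $H\to0$ in $L^2_{loc}$.

Now \eqref{eq:stab2} and \eqref{eq:ahl} imply $\int\phi^2\,\mathrm d\kappa\le C\int_{\R^3}|D\phi|^2\,\mathrm dx$.
Sets of finite $\HH^1$-measure have zero capacity in $\R^3$, so $\kappa(S)=0$. Away from $S$, the measure $\kappa$ vanishes by smooth convergence.

\step{2}{The general case}
Let $p\in S$, and suppose that $(\Sigma_\infty-p)/\rho_k$ converges to a hyperplane for some $\rho_k\to0$.
A diagonal sequence $(\Sigma_{j(k)}-p)/\rho_k$ is then a blow-down with the same limit and with $\int_{B_1}|A|^2\ge\eps_0/4$. This contradicts Step~1 and proves the first assertion.

By the standard density theorem, $\kappa(B_\rho(p)\setminus S)=o(\rho)$ for $\HH^1$-a.e.\ $p\in S$.
The area of $\Sigma_j$ in a small neighborhood of $S$ is locally small by \eqref{eq:ahl}. At such a point $p$, the Cauchy--Schwarz inequality therefore gives
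\[
\limsup_{j\to\infty}\int_{\Sigma_j\cap B_\rho(p)}|A|\le C\rho^{3/2}\,\kappa(B_{2\rho}(p)\setminus S)^{1/2}=o(\rho^2).
\]
By Lemma~\ref{lem:planes}, applied to a diagonal sequence, every blow-up of $\Sigma_\infty$ at $p$ consists of one or two parallel hyperplanes.
Blowing up once more at the origin shows that some blow-up at $p$ is a single hyperplane. This is impossible for $p\in S$, so $\HH^1(S)=0$.
\end{proof}

\section{Nonexistence of entire minimizers}\label{sec:liou}

\subsection{The monotonicity formula}
On $\Sigma\setminus\{0\}$ let $p^\top$ be the tangential part of the position vector, and put
\begin{gather*}
r=|p|,\qquad w=p\cdot\nu,\qquad s=\frac wr,\qquad Y=\omega\nabla\frac w\omega=Ap^\top-w\nabla\log\omega,\\
J=fp^\top-2\omega Y,\qquad Z=\Big(\frac1r-\frac{2w}{\omega r^3}\Big)J+\frac{4p^\top}{r^3}.
\end{gather*}

\begin{lemma}[Monotonicity]\label{lem:mono}
One has $|Z|\le C(\sigma+r^{-2})$ and
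\begin{equation}\label{eq:mono}
\dv Z=\frac1{r^3}\Big(\Big|2Y-\frac{3s}{r}p^\top\Big|^2+(\omega w-3s^2)^2+3s^2\Big)+\mathcal R ,
\end{equation}
where $|\mathcal R|\le Cr^{-1}H^2(\sigma+r^{-2})$. If $\eps=0$, then $\mathcal R=0$.
\end{lemma}

\begin{proof}
The bound on $Z$ follows from $|Y|\le Cr\sqrt\sigma$ and $|J|\le CrH\sqrt\sigma$.
By \eqref{eq:id} and (M1),
\begin{align*}
\dv(fp^\top)&=2\omega\,p\cdot\nabla H+f(3-Hw),\\
\dv(\omega Y)&=\omega\LL w-w\LL\omega=\omega(H+p\cdot\nabla H)-\tfrac12wHf .
\end{align*}
Hence $\dv J=3f-2\omega H$. Also $\dv(r^{-3}p^\top)=r^{-3}(3s^2-Hw)$. Therefore
\begin{align*}
r^3\dv Z={}&\Big(r^2-\frac{2w}\omega\Big)(3f-2\omega H)+12s^2-4Hw\\
&+(fp^\top-2\omega Y)\cdot\Big(\Big(\frac{6w}{\omega r^2}-1\Big)p^\top-\frac{2Y}\omega\Big).
\end{align*}
In this expression we replace $f$ by $\omega^2$ and $H$ by $\omega$. If $\eps=0$, nothing changes.
In general $f=\omega^2+O(H^4)$ and $H=\omega+O(H^3)$, so the error is at most
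\[
C\big(H^4r^2+H^3r+H^3r|Y|\big)\le Cr^2H^2(\sigma+r^{-2}).
\]
After the replacement the terms $\pm2\omega\,p^\top\cdot Y$ cancel. Using $|p^\top|^2=r^2(1-s^2)$, we are left with
\[
\omega^2w^2-6\omega ws^2+4|Y|^2-\frac{12s}r\,p^\top\cdot Y+12s^2 .
\]
This equals the sum of squares in \eqref{eq:mono}.
\end{proof}

\begin{remark}
For $\eps=0$ only the Euler--Lagrange equation and $H>0$ were used. Thus the flux of $Z$ through $\partial B_r$ is nondecreasing in $r$ on every strictly mean convex critical point of $\int H^2$ in $\R^4$. It can be constant only for cones.
\end{remark}

\subsection{Cones at infinity}

\begin{lemma}\label{lem:cone}
There are $R_j\to\infty$ such that $\Sigma/R_j$ converges to a cone $\Sigma_\infty$, smoothly away from the origin.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:error}
\frac1R\int_{\Sigma\cap B_R}H^2\sigma\to0\qquad\text{as }R\to\infty .
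\end{equation}
Take any blow-down $\Sigma/R_j$. By Lemma~\ref{lem:conc} we can cover $S\cap\overline{B_1}$ by finitely many balls whose radii add up to less than $\eta$.
By \eqref{eq:morrey} and $H\le1$, the corresponding balls in the original scale contribute at most $C\eta$ to \eqref{eq:error}.
On the rest of $\Sigma\cap B_{R_j}$ we have $H\le C_\eta/R_j$, so its contribution tends to zero. This proves \eqref{eq:error}.

Summing over dyadic annuli, we get $\int_{\Sigma\cap B_{2R}\setminus B_1}|\mathcal R|=o(\log R)$.
Now integrate \eqref{eq:mono} against a standard cutoff function that equals one on $B_R\setminus B_2$ and is supported in $B_{2R}\setminus B_1$.
By \eqref{eq:morrey} and the bound on $Z$, the left-hand side stays bounded. Hence
\[
\int_{\Sigma\cap B_R\setminus B_2}\frac{s^2}{r^3}=o(\log R).
\]
We can therefore choose $R_j\to\infty$ such that the integral of $s^2r^{-3}$ over $\Sigma\cap B_{jR_j}\setminus B_{R_j/j}$ tends to zero.
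For the corresponding blow-down, the radial vector field is tangent to $\Sigma_\infty\setminus S$.

Thus an open ray from the origin that avoids $S$ and meets $\Sigma_\infty$ is contained in $\Sigma_\infty$.
The rays that meet $S$ form an $\HH^3$-null set, and $\Sigma_\infty\setminus S$ is dense in $\Sigma_\infty$ by \eqref{eq:ahl}. So $\Sigma_\infty$ is a cone.
Since $\HH^1(S)=0$, each of its rays contains a smooth point, and hence consists of smooth points. By Lemma~\ref{lem:conc}, $S\subset\{0\}$.
\end{proof}

\begin{proposition}\label{prop:liou}
There is no entire minimizer.
\end{proposition}

\begin{proof}
Let $E_j=E/R_j$ and $\Sigma_\infty$ be as in Lemma~\ref{lem:cone}. The link of $\Sigma_\infty$ is a smooth closed embedded surface in $S^3$. It is nonempty by \eqref{eq:ahl}.

\step{1}{Each component of the link is a round sphere}
On the cone over a component $\Lambda$ we have $H\ge0$ and $\LL H=\frac12H^3$.
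Since $1/r$ is harmonic on three-dimensional cones, this equation becomes
\[
\Delta_\Lambda H+|A_\Lambda^\circ|^2H=0\qquad\text{on }\Lambda,
\]
where $A_\Lambda^\circ$ is the trace-free second fundamental form of $\Lambda\subset S^3$.
Thus $H$ is superharmonic on a closed surface, and so it is constant.
If $H>0$, then $A_\Lambda^\circ=0$ and $\Lambda$ is a small sphere.
If $H=0$, the cone is minimal and, by \eqref{eq:stab2}, stable. Then $\Lambda$ is a great sphere by (F2).

\step{2}{Small spheres do not occur}
Otherwise choose an innermost one. It spans an open convex round cone $\mathcal C$ that does not meet $\Sigma_\infty$. Since $H>0$, the multiplicity of $\partial\mathcal C$ is one and $\mathcal C$ is interior.

Let $\mathcal C'\subset\mathcal C$ be obtained by replacing the tip of $\mathcal C$ with the cap of an inscribed unit sphere. Its boundary is of class $C^{1,1}$. Let $\vartheta\in(0,\frac\pi2)$ be the polar angle of the cap.
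At distance $\ell$ from the vertex, $\partial\mathcal C$ has $H=2\tan\vartheta/\ell$ and cross-sectional area $4\pi\ell^2\cos^2\vartheta$. The tip ends at $\ell=\tan\vartheta$. Hence
\[
\int_{\rm tip}H^2=16\pi\,\frac{\sin^3\vartheta}{\cos\vartheta},\qquad
\int_{\rm cap}H^2=36\pi\int_0^\vartheta\sin^2t\,\mathrm dt\le12\pi\,\frac{\sin^3\vartheta}{\cos\vartheta}.
\]

Fix $L$ with $\mathcal C\setminus\mathcal C'\Subset B_L$, and let $\eta$ be small.
There are diffeomorphisms $\Phi_j$, converging smoothly to the identity, such that $\Phi_j\mathcal C\cap(B_L\setminus\overline{B_\eta})$ is a component of $E_j\cap(B_L\setminus\overline{B_\eta})$.
For large $j$ this component misses $N/R_j$, since otherwise $\mathcal C$ would contain a half-space.
We replace the component by $\Phi_j\mathcal C'\cap B_L$ and add the ball $B_{2\eta}$. The resulting set is piecewise regular, and the energy changes by at most
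\[
-4\pi\,\frac{\sin^3\vartheta}{\cos\vartheta}+C\eta+o(1).
\]
For small $\eta$ and large $j$ this contradicts (M3).

\step{3}{Conclusion}
Any two great spheres intersect, so $\Sigma_\infty$ is a single hyperplane. By Lemma~\ref{lem:conc}, $S=\emptyset$.
The curvature of $\Sigma/R_j$ at the origin is therefore bounded. This means $|A|(0)\le C/R_j\to0$ on $\Sigma$, which contradicts $H(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $\eps_j\to0$ be positive, and let $E_j$ minimize $\E_{\lambda,\eps_j}$.
By Propositions~\ref{prop:blow} and~\ref{prop:liou}, the mean curvatures of the $\Sigma_j$ are uniformly bounded. Together with \eqref{eq:out} this gives \eqref{eq:L4}, and Lemma~\ref{lem:exist} provides a minimizer of $\E_\lambda$.
\end{proof}

\appendix

\section{Technical proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:hull}]
Let $\hat F$ minimize the perimeter among bounded sets containing $F$. It exists because intersection with a large ball does not increase the perimeter.

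In a small ball $B_r$ that meets $\partial F$, the set $F$ is a union of boundedly many $C^{1,1/4}$ subgraphs $F_i$.
The divergence theorem for a constant vector field shows that each $F_i$ satisfies the hypothesis of (F1).
Let $G\triangle\hat F\Subset B_r$. Then $(G\cap F_1)\triangle F_1\Subset B_r$, so in $B_r$
\[
P(G\cup F_1)\le P(G)+P(F_1)-P(G\cap F_1)\le P(G)+Cr^{n+1/2}.
\]
Adding the other pieces in turn, we get $P(\hat F)\le P(G\cup F)\le P(G)+Cr^{n+1/2}$. In balls that miss $\partial F$ this inequality is clear.
By (F1), $\partial\hat F$ is of class $C^{1,\alpha}$. It is minimal away from $\partial F$.

At a point of $\partial\hat F\cap\partial F$, all pieces through that point have the same outer normal as $\hat F$. So locally $\hat F=\{z<u\}$ and $F=\{z<\max_i\psi_i\}$ with $\psi_i\in W^{2,4}$.
Let $\mathsf a$ denote the area functional for graphs and $H_i$ the mean curvature of $\psi_i$. By convexity,
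\[
\mathsf a(\max\{v,\psi_i\})-\mathsf a(v)=\mathsf a(\psi_i)-\mathsf a(\min\{v,\psi_i\})\le\int|H_i|\,(\psi_i-v)_+\,\mathrm dx
\]
whenever $(\psi_i-v)_+$ has compact support.
We apply this for each $i$ in turn, starting from $v=u-t\varphi$ with $t>0$ and a test function $\varphi\ge0$. By the minimality of $u$,
\[
\mathsf a(u)\le\mathsf a(u-t\varphi)+t\sum_i\int|H_i|\varphi\,\mathrm dx .
\]
Hence the weak mean curvature of $u$ satisfies the Lewy--Stampacchia type bound $0\le H\le\sum|H_i|$, and so $u\in W^{2,4}$.
Finally, $D^2u=D^2\psi_i$ a.e.\ on $\{u=\psi_i\}$. Therefore $\int_{\partial\hat F}f\le\int_{\partial F}f$, and also $|\partial\hat F|\le P(F)\le|\partial F|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
(i) Suppose that there is no such $s$, and put $a(s)=|\Sigma\cap B_s(p)|$.
If $2s\le r$ and $a(2s)<c_0(2s)^3$, then (F3), applied to a cutoff function, gives
\[
a(s)^{2/3}\le C\,a(2s)/s+C\,a(2s)^{1/2}(2c_0s)^{1/2}\le Cc_0s^2 .
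\]
If $c_0$ is small, this implies $a(s)<c_0s^3$. By iteration the same bound holds for $s=2^{-k}r$ and all $k$, which is impossible at a smooth point.

(ii) Part (i) applies at each point of $\Sigma\cap B_{r/2}(p)$, with radius $r/2$. Vitali's lemma gives disjoint balls $B_{s_i}(q_i)$ with energy at least $c_0s_i$, whose fivefold enlargements cover $\Sigma\cap B_{r/2}(p)$.
The component of $\Sigma$ through $p$ meets every sphere $\partial B_t(p)$ with $t<r/2$. Hence $\sum10s_i\ge r/2$, and the claim follows.
\end{proof}

\end{document}
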